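\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{hypremark}{Remark (Hyperbolic case)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gh}{\widehat G}
\newcommand{\Hh}{\widehat H}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Deciding isomorphism by shortening]{Deciding isomorphism of toral relatively hyperbolic groups by shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dahmani and Groves that isomorphism is decidable among toral relatively hyperbolic groups, hence among torsion-free hyperbolic groups and among limit groups. To two non-abelian freely indecomposable groups we attach a recursively enumerable set of first-order sentences. The shortening argument shows that this set has a model exactly when the groups are isomorphic. The same argument computes Grushko decompositions. No equations are solved, and no JSJ decomposition is used.
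\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dehn's isomorphism problem for a class of groups asks for an algorithm that tells, from finite presentations of two members of the class, whether they are isomorphic. There is none for the class of all finitely presented groups \cite{Adian,Rabin}. Negative curvature changes the answer. Sela \cite{SelaIso} found an algorithm for torsion-free hyperbolic groups with no essential small action on an $\R$-tree, and announced one for all torsion-free hyperbolic groups. Bumagin, Kharlampovich and Miasnikov \cite{BKM} found one for limit groups.

All these groups are \emph{toral relatively hyperbolic}: they are torsion-free, and hyperbolic relative to finitely many finitely generated abelian subgroups. The purpose of this paper is to give a new proof of the following theorem.

\begin{thmA}[Dahmani--Groves \cite{DG}]\label{main}
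There is an algorithm which, given finite presentations of two toral relatively hyperbolic groups, decides whether these groups are isomorphic.
\end{thmA}

The input consists of the two presentations and nothing else.

The proof in \cite{DG} follows Sela's plan. It computes Grushko decompositions from connectivity properties of the boundary \cite{DGfree}, then computes JSJ decompositions, and finally compares their vertex groups. The last two steps rest on solving equations with rational constraints \cite{DahEq}, and so on extensions of Makanin's algorithm and of the canonical representatives of Rips and Sela. Dahmani and Guirardel \cite{DGu} carried out this plan for hyperbolic groups with torsion. Dahmani and Touikan \cite{DT} gave a second proof of Theorem~\ref{main}, which also covers nilpotent parabolics. They compute JSJ decompositions with Touikan's algorithm for detecting splittings \cite{Touikan}, and compare vertex groups by Dehn filling \cite{DGfill}, which reduces the question to \cite{DGu}. For hyperbolic groups, Barrett \cite{Barrett} computes JSJ decompositions without Makanin's algorithm.

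Our proof uses none of these tools. Besides Bass--Serre theory, basic properties of relatively hyperbolic groups and G\"odel's completeness theorem, it has two inputs, both stated in Section~\ref{s:prelim}. The first is Dahmani's algorithm for finding the parabolic subgroups and the hyperbolicity constant \cite{DahFind}, which is also the starting point of \cite{DG}. The second concerns $\R$-trees and has no algorithmic content: it is the structure theorem for stable actions, with the Rips--Sela shortening lemma for surface components. Unlike \cite{DG}, we do not obtain an algorithm for the JSJ decomposition.

The new point is that the shortening argument runs from a recursively enumerable list of axioms, and that this is enough to decide isomorphism. Several of the ideas involved are classical. Obtaining algorithms from the completeness theorem goes back to work of A.~Robinson in algebra; see \cite{Robinson}. Our trees are those of Bestvina and Paulin \cite{Bestvina,Paulin}, built in the manner of van den Dries and Wilkie \cite{DW}. The study of their arc stabilizers and the idea of shortening by Dehn twists are due to Rips and Sela \cite{RS}, and were extended to toral groups by Groves \cite{Groves1,Groves2}. We avoid the flats that arise there by rescaling an acylindrical action, as Groves and Hull do in \cite{GH}.

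\section{Strategy}\label{s:strategy}

If two finitely presented groups $G$ and $H$ are isomorphic, a blind search finds an isomorphism. What is needed is a certificate that they are not. We write down a recursively enumerable set $\Phi(G,H)$ of first-order sentences which has a model if and only if $G\cong H$. The certificate is a formal derivation of a contradiction from $\Phi(G,H)$.

Suppose first that $G=\langle S\rangle$ and $H$ are one-ended and hyperbolic. The sentences record some of what would be true if $G$ were identified with $H$ by a shortest isomorphism. A model is a group $\Gamma$ containing both $G$ and $H$, with two hyperbolic ``word metrics'' that may take infinite values. The elements of finite length form $H$ for one metric and $G$ for the other.

If some element of $S$ has infinite $H$-length, rescaling gives an action of $G$ on an $\R$-tree. The shortening argument then gives an automorphism of $G$ that shortens $S$, which one of the sentences forbids. So $G\le H$. If some generator of $H$ has infinite $G$-length, the same argument gives a non-trivial automorphism of $H$ that fixes $S$, which another sentence forbids. So $G=H$.

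We cannot quote the usual shortening theorem here, because a model need not be an ultrapower of $H$. Sections~\ref{s:enl} and~\ref{s:short} prove what is needed from the axioms.

When there are parabolic subgroups we measure length in the coned-off graph. The elements of finite $H$-length then form a group $\Hh$, obtained from $H$ by amalgamating a larger abelian group along each parabolic subgroup. The argument above gives $\Gh=\Hh$, and an elementary cancellation lemma gives $G\cong H$. This is done in Section~\ref{s:proof}.

\section{Toral relatively hyperbolic groups}\label{s:prelim}

\subsection{Definitions}
Let $\Gamma$ be a group with a finite subset $X$ and subgroups $A_1,\dots,A_k$. The \emph{coned-off graph} is the simplicial graph with vertex set
\[ V=\Gamma\sqcup\Gamma/A_1\sqcup\dots\sqcup\Gamma/A_k \]
in which $\gamma\in\Gamma$ is joined to $\gamma x$ for $x\in X\smallsetminus\{1\}$, and to the \emph{cone vertices} $\gamma A_i$. We write $\Gamma_w$ for the stabilizer of a vertex $w$. A \emph{circuit} is an embedded cycle.

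A group $H$ generated by $X$ is \emph{hyperbolic relative to} $P_1,\dots,P_k$ if its coned-off graph has finitely many orbits of circuits of each length and, for some $\delta\in\N$, all vertices satisfy
\begin{equation}\label{four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta;
\end{equation}
see \cite{Bowditch,Farb}. We abbreviate ``toral relatively hyperbolic'' to \emph{toral}.

We use the following standard facts \cite{Osin,Groves1}. A toral group is finitely presented. Its maximal abelian subgroups are malnormal, so commutation is transitive on non-trivial elements. Cyclic groups may be dropped from the list of the $P_i$, and we always drop them. The $P_i$ then represent the distinct conjugacy classes of maximal non-cyclic abelian subgroups.

A free factor of a toral group is toral. Indeed, one can choose each generator and each $P_i$ inside a factor, and the coned-off graph of a factor is then a retract of the whole coned-off graph.

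A non-trivial group is \emph{freely indecomposable} if it is not a free product of two non-trivial groups. If it is also finitely generated and non-cyclic, it fixes a point in every action on a simplicial tree with trivial edge stabilizers.

\subsection{Algorithmic tools}

\begin{thm}[Dahmani {\cite[Theorem 0.2 and Corollary 2.4]{DahFind}}]\label{find}
From a finite presentation of a toral group one can compute a generating set $X$, bases of $P_1,\dots,P_k$, a constant $\delta$ as in \eqref{four}, and, for each $n$, a finite list of representatives of the orbits of circuits of length $n$.
\end{thm}

Dahmani's algorithm also returns a relative isoperimetric constant, so the solution of the word problem \cite{Farb} is uniform in the presentation. The automorphisms of the group can be enumerated, by listing pairs of mutually inverse endomorphisms.

We use the completeness theorem in the following form (see \cite{CK}). If a recursively enumerable set of first-order sentences has no model, then a search through formal proofs finds a contradiction. If each of its finite subsets has a model, then the search never stops.

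\subsection{Actions on $\R$-trees}
Arcs are non-degenerate, and stabilizers of arcs and tripods are pointwise stabilizers. An action is \emph{super-stable} if every arc with non-trivial stabilizer has the same stabilizer as each of its subarcs.

\begin{thm}[Rips, Sela, Guirardel]\label{rips}
Let $K$ be a finitely presented, non-cyclic, freely indecomposable group acting minimally on an $\R$-tree $T$ which is not a point. Suppose that the action is super-stable, with abelian arc stabilizers and trivial tripod stabilizers. Then one of the following holds.
\begin{enumerate}
\item The action is simplicial.
\item Some subgroup of $K$ preserves a line and acts on it with dense orbits.
\item For every $y\in T$ and every finite generating set $S$ of $K$, there is $\alpha\in\Aut(K)$ such that each $s\in S$ satisfies either $\alpha(s)=s$ or $d_T(y,\alpha(s)y)<d_T(y,sy)$, and at least one satisfies the inequality.
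\end{enumerate}
\end{thm}

This combines two statements. By \cite[Main Theorem]{Guirardel}, which builds on \cite{BF,RS,SelaAcyl}, the tree is a graph of actions whose components are simplicial, axial or of surface type. If all are simplicial we have (1), and if one is axial we have (2). By \cite[Theorem 5.1]{RS} (see also \cite[Theorem 5.4]{Wilton}), some automorphism shortens each $s$ for which $[y,sy]$ meets a surface component in an arc, and fixes the other elements of $S$. The translates of the segments $[y,sy]$ cover $T$, so this gives (3) when there is a surface component.

\section{Enlargements}\label{s:enl}

Fix a toral group $H$, together with the data of Theorem~\ref{find}.

\subsection{The axioms}
Let $\Gamma\ge H$ be a group with abelian subgroups $A_i\ge P_i$, and let $V$ be the vertex set of the coned-off graph of $(\Gamma,X,A_1,\dots,A_k)$. This graph need not be connected. Since $P_i$ is maximal abelian in $H$, we have $A_i\cap H=P_i$, so it contains the coned-off graph of $H$.

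\begin{defn}\label{enl}
An \emph{enlargement} of $H$ consists of such $\Gamma$ and $A_i$, with $\Gamma$ torsion-free, an ordered abelian group $\Lambda$ elementarily equivalent to $\Z$, and a $\Gamma$-invariant metric $d\colon V\times V\to\Lambda$, subject to the following conditions.
\begin{enumerate}
\item[(E1)] We have $d(x,y)=1$ if and only if $x$ and $y$ are adjacent. If $0\le t\le d(x,y)$, there is $z$ with $d(x,z)=t$ and $d(z,y)=d(x,y)-t$.
\item[(E2)] Inequality \eqref{four} holds.
\item[(E3)] For each $n\in\N$, every circuit of length $n$ is a translate of one in the list for $H$.
\item[(E4)] For each $n\ge2$, an element of $P_i$ with no $n$th root in $P_i$ has none in $A_i$.
\end{enumerate}
\end{defn}

The group $H$ is an enlargement of itself, with $\Lambda=\Z$. The elements of $\Z\le\Lambda$ are called \emph{finite}. By (E1), two vertices are at finite distance exactly when they lie in the same component of the graph, and $d$ is then the graph distance. For $\gamma\in\Gamma$ and a finite set $S\subset\Gamma$ we write
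\[ |\gamma|=d(1,\gamma),\qquad \|S\|=\sum_{s\in S}|s|. \]

Enlargements are the models of a set of first-order sentences which can be enumerated from a presentation of $H$. The language has sorts for $\Gamma$, $V$ and $\Lambda$, predicates for the $A_i$, and a constant for each element of $X$. The inclusion $H\le\Gamma$ is expressed by listing the true sentences $w=1$ and $w\ne1$, for words $w$ in $X$. Presburger's axioms describe $\Lambda$. Torsion-freeness and (E3) take one sentence for each $n$, and (E4) takes one for each $n$ and each relevant element of $P_i$. The other conditions take finitely many sentences.

\begin{convention}
Every model has an $\aleph_1$-saturated elementary extension, for instance an ultrapower. Whenever we draw conclusions from the existence of a model, we take it to be $\aleph_1$-saturated. This serves only to make the space $T$ below geodesic.
\end{convention}

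The next lemma is a weak form of acylindricity; compare \cite[Proposition 5.2]{OsinAcyl}.

\begin{lem}\label{acyl}
If $r\in\N$ and $d(x,y)=2r+1$, then only finitely many $\gamma\in\Gamma$ move both $x$ and $y$ by at most $r$.
\end{lem}

\begin{proof}
Every edge has an endpoint in $\Gamma$, and $\Gamma$ is torsion-free, so $\Gamma$ acts freely on edges. By (E3), each edge therefore lies in only finitely many circuits of a given length.

Let $p$ be a geodesic from $x$ to $y$, with middle edge $e$, and let $\gamma$ be as in the statement. Let $U_x$ be the union of the first $r$ edges of $\gamma p$ with a geodesic from $\gamma x$ to $x$, and define $U_y$ likewise at the other end. These connected subgraphs lie in the $r$-balls about $\gamma x$ and $\gamma y$, so they are disjoint. They are joined both by $\gamma e$ and by $p$. Hence either $\gamma e$ is an edge of $p$, or it lies in a circuit of length at most $6r+2$ that contains an edge of $p$. This leaves finitely many possibilities for $\gamma e$, and so for $\gamma$.
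\end{proof}

\subsection{Limit $\R$-trees}
Let $\lambda\in\Lambda$ be positive and infinite. Let $V_\lambda$ be the set of vertices $x$ with $d(1,x)\le n\lambda$ for some $n\in\N$. On $V_\lambda$ consider the real-valued pseudo-metric
\[ d_T(x,y)=\inf\{m/n \mid m,n\ge1,\ n\,d(x,y)\le m\lambda\}. \]
Let $T$ be the associated metric space, let $\bar x\in T$ be the image of $x$, and put $o=\bar1$. The space $T$ is $0$-hyperbolic by (E2), and geodesic by (E1) and saturation. So it is an $\R$-tree, and the group $\Gamma_\lambda=\Gamma\cap V_\lambda$ acts on it. Every point of $T$ is the image of an element of $\Gamma_\lambda$.

An element that fixes an arc of $T$ may still shift the corresponding part of $V$. The next lemma measures this shift. We write $\xi=\eta\pm r$ for $|\xi-\eta|\le r$.

\begin{lem}\label{shift}
Let $C\le\Gamma_\lambda$ fix an arc $[\bar a,\bar b]$ of $T$. For $c\in C$ put
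\[ \beta(c)=\beta_{a,b}(c)=d(a,cb)-d(a,b). \]
\begin{enumerate}
\item If $[\bar u,\bar w]$ and $[\bar a,\bar b]$ meet in an arc and give it the same orientation, then $d(u,cw)=d(u,w)+\beta(c)\pm2\delta$.
\item For $c,c'\in C$ we have $\beta(cc')=\beta(c)+\beta(c')\pm2\delta$. In particular $\beta(c^{-1})=-\beta(c)\pm2\delta$.
\item For each $r\in\N$, only finitely many $c\in C$ satisfy $|\beta(c)|\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J$ be the common arc. Suppose that $\bar x,\bar x'$ project to its initial point and $\bar y,\bar y'$ to its terminal point. Then $d(x,x')+d(y,y')$ is smaller by an infinite amount than each of the two sums below, so \eqref{four} gives
\[ d(x,y)+d(x',y')=d(x,y')+d(x',y)\pm\delta. \]
As $c$ fixes $J$, the images of $u,a,c^{-1}a$ project to the initial point, and those of $w,cw,b$ to the terminal point. Thus
\begin{align*}
d(u,cw)+d(a,w)&=d(u,w)+d(a,cw)\pm\delta,\\
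d(c^{-1}a,w)+d(a,b)&=d(c^{-1}a,b)+d(a,w)\pm\delta.
\end{align*}
Add these, and use the invariance of $d$.

(2) Apply (1) with $u=a$ and $w=c'b$.

(3) Let $|\beta(c)|\le r$. Let $x$ satisfy $d(a,x)+d(x,b)=d(a,b)$ and $\bar x\ne\bar a,\bar b$. Applying (1) to the pairs $(a,x)$ and $(cx,b)$ gives
\[ d(a,cx)\le d(a,x)+r+2\delta,\qquad d(cx,b)\le d(x,b)+r+2\delta. \]
By \eqref{four} for $x,cx,a,b$, it follows that $d(x,cx)\le r+3\delta$. By (E1) there are two such vertices $x$, near the middle, at distance $2(r+3\delta)+1$ from each other. Lemma~\ref{acyl} applies to them.
\end{proof}

\begin{lem}\label{stable}
Let $K\le\Gamma_\lambda$ be a toral group. Its action on $T$ is super-stable, with abelian arc stabilizers and trivial tripod stabilizers.
\end{lem}

\begin{proof}
Let $C$ fix a tripod with tips $\bar a,\bar b,\bar z$. By Lemma~\ref{shift}(1), consecutive functions in the list $\beta_{a,b}$, $\beta_{a,z}$, $\beta_{b,z}$, $\beta_{b,a}$ differ by at most $2\delta$ on $C$. But
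\[ \beta_{b,a}(c)=\beta_{a,b}(c^{-1})=-\beta_{a,b}(c)\pm2\delta. \]
So $|\beta_{a,b}|\le4\delta$ on $C$. Hence $C$ is finite, and therefore trivial.

Let $g,h\in K\smallsetminus\{1\}$ fix an arc. By Lemma~\ref{shift}(2), $|\beta(g^nhg^{-n}h^{-1})|\le10\delta$ for all $n\in\N$. Two of these commutators are therefore equal, so $h$ commutes with a non-trivial power of $g$. Commutation is transitive, so $h$ commutes with $g$.

Finally, suppose that $g\ne1$ fixes an arc $I$ and that $h$ fixes a subarc $J$. Then $h$ commutes with $g$, so it preserves the fixed subtree of $g$. This subtree contains no tripod, so it is an interval. Since $h$ fixes $J$, it fixes the whole interval, which contains $I$.
\end{proof}

\subsection{Elements of finite length}
The elements $\gamma$ with $|\gamma|$ finite form the subgroup
\[ \Hh=\langle H,A_1,\dots,A_k\rangle. \]
In the component of $1$ in the coned-off graph, collapse each translate of the Cayley graph of $H$ to a point, and identify parallel edges. This gives a connected bipartite graph $Y$ on which $\Hh$ acts. Its vertices are the cosets $uH$ and the cone vertices $uA_i$, for $u\in\Hh$.

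\begin{lem}\label{finite}
\leavevmode
\begin{enumerate}
\item The graph $Y$ is a tree. Consequently $\Hh$ is obtained from $H$ by amalgamating each $A_i$ along $P_i$.
\item If $\gamma\in\Gamma$ and $\gamma A_i\gamma^{-1}$ meets $\Hh$ non-trivially, then $\gamma\in\Hh$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A circuit in $Y$ lifts to a circuit in the coned-off graph that meets two different cosets of $H$. This is impossible by (E3). The quotient $Y/\Hh$ is a star, with vertex groups $H,A_1,\dots,A_k$ and edge groups $H\cap A_i=P_i$.

(2) Let $h\in\Hh\smallsetminus\{1\}$ fix $v=\gamma A_i$, and suppose that $\lambda=d(1,v)$ is infinite. In the corresponding tree $T$, the infinite group $\langle h\rangle$ fixes the arc $[o,\bar v]$, and $\beta_{1,v}$ vanishes on it. This contradicts Lemma~\ref{shift}(3).
\end{proof}

\section{Shortening}\label{s:short}

\subsection{Generating sets of infinite length}
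Let $\Gamma$ be an enlargement of $H$.

\begin{prop}\label{shorten}
Let $K\le\Gamma$ be a non-abelian, freely indecomposable toral group, each of whose non-cyclic abelian subgroups fixes a vertex of $V$. Let $S$ be a finite generating set of $K$ with $\|S\|$ infinite. Assume that either
\begin{enumerate}
\item[(a)] $\|\gamma^{-1}S\gamma\|\ge\|S\|$ for all $\gamma\in\Gamma$; or
\item[(b)] $S\cap\Hh$ contains two elements that do not commute.
\end{enumerate}
Then there is $\alpha\in\Aut(K)$ which fixes each element of $S\cap\Hh$ and satisfies $\|\alpha(S)\|<\|S\|$.
\end{prop}

\begin{proof}
Form $T$ with $\lambda=\|S\|$, and let $T_K$ be the convex hull of $Ko$. Some element of $S$ moves $o$, and every element of $\Hh$ fixes $o$.

We first show that $T_K$ is minimal. If not, some invariant subtree $T'$ misses $o$. Let $x$ be obtained by moving $o$ slightly towards $T'$. The axis of a hyperbolic element of $K$ lies in $T'$, and the fixed set of an elliptic one meets $T'$. So each $s\in S$ with $so=o$ fixes $[o,x]$, and each other $s\in S$ satisfies $d_T(x,sx)<d_T(o,so)$. The first fact contradicts (b), since arc stabilizers are abelian. The two facts together contradict (a), on writing $x=\bar\gamma$.

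By Lemma~\ref{stable}, Theorem~\ref{rips} applies to $T_K$. In case (3) we are done, by taking $y=o$.

Case (2) does not occur. If it did, some $B\le K$ would act on a line by translations, with dense orbits. Its commutator subgroup fixes the line, so is abelian. Maximal abelian subgroups of $K$ are malnormal, so $B$ itself is abelian. It is not cyclic, so it fixes a vertex $v\in V$. For $b\in B$ the vertices $1,b,b^2$ are equidistant from $v$, and \eqref{four} gives $|b^2|\le|b|+\delta$. Hence $d_T(o,b^2o)\le d_T(o,bo)$, so every $b\in B$ is elliptic, a contradiction.

There remains case (1). Subdivide $T_K$ so that $o$ is a vertex and $K$ acts without inversions. Let $e=[o,\bar b]$ be an oriented edge, let $C$ be its stabilizer in $K$, and put $\beta=\beta_{1,b}$. Collapsing the edges outside the orbit of $e$ gives a splitting $K=K_1*_CK_2$ or $K=K_1*_C$, where $K_1$ stabilizes the image of $o$. The splitting is non-trivial by minimality. So $C$ is non-trivial, and hence infinite. By Lemma~\ref{shift}(2) and (3), there is $c\in C$ with $\beta(c)<-2\delta$.

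For $g\in K$, put $c_f=gcg^{-1}$ if $f=ge$, and $c_f=gc^{-1}g^{-1}$ if $f$ is the reverse of $ge$. This is well defined because $C$ is abelian. By Lemma~\ref{shift}(1), and the invariance and symmetry of $d$,
\begin{equation}\label{gain}
d(u,c_fw)<d(u,w)\quad\text{whenever $[\bar u,\bar w]$ crosses the oriented edge $f$.}
\end{equation}
For $g\in K$, let $f_1,\dots,f_m$ be the successive oriented edges of $[o,go]$ that are translates of $e$ or of its reverse, and set
\[ \alpha(g)=c_{f_1}\cdots c_{f_m}\,g. \]
The assignment $f\mapsto c_f$ is equivariant and sends opposite edges to inverse elements, so $\alpha$ is a homomorphism. It is the identity on $K_1$, and it either conjugates $K_2$ by $c$ or multiplies the stable letter by $c$. It is thus a Dehn twist, and so an automorphism.

The element $c_{f_j}$ fixes $f_j$, so it preserves the part of $T_K$ beyond $f_j$. By descending induction on $j$, the point $c_{f_{j+1}}\cdots c_{f_m}go$ lies beyond $f_j$. Therefore \eqref{gain} gives
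\[ |g|>|c_{f_m}g|>\dots>|c_{f_1}\cdots c_{f_m}g|=|\alpha(g)| \]
if $m\ge1$, while $\alpha(g)=g$ if $m=0$. We have $m=0$ for $g\in S\cap\Hh$. We have $m\ge1$ for some $g\in S$, because $K\ne K_1$.
\end{proof}

\begin{defn}\label{short}
A toral group $G\le\Gamma$ with a given finite generating set $S$ is \emph{short} if each of its non-cyclic abelian subgroups fixes a vertex of $V$, and
\[ \|S\|\le\|\gamma^{-1}\alpha(S)\gamma\|\qquad\text{for all $\alpha\in\Aut(G)$ and $\gamma\in\Gamma$.} \]
\end{defn}

Add constants for $S$ to the language. Given a presentation of $G$, we can enumerate sentences saying that these constants generate a short copy of $G$. They are the true sentences $w=1$ and $w\ne1$, one sentence for each of the subgroups given by Theorem~\ref{find}, and one sentence for each $\alpha$. Case (a) of Proposition~\ref{shorten} gives the following.

\begin{cor}\label{inside}
If $G\le\Gamma$ is short, non-abelian and freely indecomposable, then $G\le\Hh$.\qed
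\end{cor}

\subsection{Finding the Grushko decomposition}
The next result is due to Gerasimov for hyperbolic groups, and to Dahmani and Groves \cite{DGfree} in general.

\begin{prop}\label{grushko}
From a finite presentation of a toral group one can compute presentations of freely indecomposable groups of which it is the free product.
\end{prop}

\begin{proof}
Let $H$ be toral and non-abelian. Let $\Psi(H)$ be the set of sentences describing an enlargement of $H$ and a short copy $\langle S\rangle$ of $H$ in it, together with the sentences $\|S\|\ge n$ for $n\in\N$. If $H$ is freely indecomposable, then $\Psi(H)$ has no model, by Corollary~\ref{inside}.

Suppose instead that $H=H_1*H_2$ non-trivially. We show that each finite subset of $\Psi(H)$ has a model. Each $P_i$ fixes a vertex of the Bass--Serre tree, so there is an equivariant map from the coned-off graph of $H$ to this tree. It is $M$-Lipschitz for some $M$. Choose a conjugate $H_2'$ of $H_2$ whose fixed vertex is at a large distance $D$ from that of $H_1$, and let $H'=\langle H_1,H_2'\rangle$. Edge stabilizers are trivial, so $H'=H_1*H_2'\cong H$, and the Bass--Serre tree of $H'$ embeds in that of $H$ with edges of length $D$.

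By Serre's lemma \cite[I.6.5]{Serre}, for any finite generating set $S$ of a conjugate of $H'$, some element of $S$ or product of two distinct elements of $S$ is hyperbolic. Its translation length is at least $D$, so $\|S\|\ge D/M$. Now take $\Gamma=H$, and minimize $\|S\|$ over all isomorphisms from $H$ onto conjugates of $H'$. This gives a short copy of $H$ with $\|S\|\ge D/M$, where $D$ is as large as we please.

So the search for a contradiction in $\Psi(H)$ stops exactly when $H$ is freely indecomposable. Non-trivial abelian groups are freely indecomposable, and the word problem recognizes them. We thus have a procedure that stops exactly on the freely indecomposable toral groups.

Given a toral group, enumerate its finite presentations by Tietze transformations. Whenever one is a disjoint union of presentations, run this procedure on each part, in parallel with the enumeration. By Grushko's theorem, we eventually find a disjoint union for which the procedure stops on every part.
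\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{The sentences $\Phi(G,H)$}
Let $G$ and $H$ be non-abelian, freely indecomposable toral groups. Theorem~\ref{find} gives $X$ and the $P_i$ for $H$, and a generating set $S$ and subgroups $Q_j$ for $G$. The set $\Phi(G,H)$ describes a group $\Gamma$ which is both an enlargement of $H$, with abelian subgroups $A_i$, and an enlargement of $G$, with abelian subgroups $B_j$ and a metric of its own. It also imposes the following conditions.
\begin{enumerate}
\item[(I1)] For some bijection $\pi$ between the index sets, $B_{\pi(i)}$ is conjugate to $A_i$, and $Q_{\pi(i)}$ has the same rank as $P_i$, for all $i$.
\item[(I2)] The group $G=\langle S\rangle$ is short in the enlargement of $H$.
\item[(I3)] Let $F\subset H$ be finite, and let $W$ be a finite set of cone vertices $hA_i$ with $h\in H$. Suppose that some non-identity automorphism of $H$ fixes $F$ and the groups $H_w$, $w\in W$, pointwise. Then for each $n\in\N$, no conjugate of $S$ consists of products of at most $n$ elements of $F\cup\bigcup_{w\in W}\Gamma_w$.
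\end{enumerate}
Condition (I1) is a finite disjunction, which is false if no bijection matches the ranks. Condition (I3) is one sentence for each triple $(F,W,n)$, and the relevant triples can be enumerated along with $\Aut(H)$. So $\Phi(G,H)$ can be enumerated from the two presentations.

\begin{thm}\label{criterion}
The set $\Phi(G,H)$ has a model if and only if $G\cong H$.
\end{thm}

If $G\cong H$, identify the two groups by an isomorphism that minimizes $\|S\|$, and take $\Gamma=G=H$. Condition (I1) holds because the $P_i$ and the $Q_j$ both represent the maximal non-cyclic abelian subgroups. Condition (I2) holds by minimality. Condition (I3) holds because each conjugate of $S$ generates $H$.

The converse follows from the next three lemmas. Fix a model, renumber so that $\pi$ is the identity, and put $\Gh=\langle G,B_1,\dots,B_k\rangle$.

\begin{hypremark}
If $k=0$, then $\Gh=G$ and $\Hh=H$. Corollary~\ref{inside} gives $G\le H$. If $G\ne H$, then Proposition~\ref{shorten}(b), applied to $H=\langle X\cup S\rangle$ in the enlargement of $G$, contradicts (I3) with $F=S$. So the theorem is already proved for hyperbolic groups.
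\end{hypremark}

\subsection{The two finite parts agree}

\begin{lem}\label{first}
We have $\Gh\le\Hh$, and $B_i=u_iA_iu_i^{-1}$ for some $u_i\in\Hh$.
\end{lem}

\begin{proof}
By (I2) and Corollary~\ref{inside}, $G\le\Hh$. So the conjugate $B_i$ of $A_i$ contains the non-trivial subgroup $Q_i$ of $\Hh$, and Lemma~\ref{finite}(2) applies.
\end{proof}

\begin{lem}\label{second}
We have $\Gh=\Hh$.
\end{lem}

\begin{proof}
Consider the action of $\Gh$ on the tree $Y$ of $\Hh$. Call a cone vertex $w$ of $Y$ \emph{full} if $\Gamma_w\le\Gh$. By (I1), $\Gamma_w$ is conjugate to some $B_i$. So Lemma~\ref{finite}(2), applied to the enlargement of $G$, shows that $\Gamma_w\cap\Gh=1$ unless $w$ is full.

Collapse all edges at full vertices. The group $\Gh$ acts on the resulting tree with trivial edge stabilizers, so $G$ fixes a vertex. This is the only vertex fixed by $Q_i$, so it is also fixed by $B_i$, which commutes with $Q_i$. Its preimage $Y_0\subset Y$ is therefore a $\Gh$-invariant subtree. It is not a single cone vertex, since $G$ is non-abelian. Hence all its cone vertices are full, and it contains a vertex $uH$ with $u\in\Hh$. Conjugating $G$, the $B_i$ and their metric by $u^{-1}$ preserves (I1), (I3) and the statement to be proved. We no longer need (I2), so we may assume that $u=1$.

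For a cone vertex $w$, the group $\Gamma_w$ is transitive on the edges of $Y$ at $w$. So the subgroup generated by $\Gh\cap H$ and the groups $\Gamma_w$, for $w\in Y_0$ adjacent to the vertex $H$, is transitive on the non-cone vertices of $Y_0$. It contains the stabilizer in $\Gh$ of one of them, so it equals $\Gh$. Thus there are a finite symmetric set $F\subset\Gh\cap H$ and a finite set $W$ of full neighbours of $H$ such that
\begin{equation}\label{gen}
G\le\langle F,\ \Gamma_w\ (w\in W)\rangle .
\end{equation}
We enlarge $F$ so that it contains generators of each $H_w$, $w\in W$.

The group $\langle F\rangle$ is not abelian. Otherwise it would equal each of the maximal abelian subgroups $H_w$, $w\in W$. These are pairwise distinct, so $W$ would have at most one element, and the right side of \eqref{gen} would be abelian.

Suppose that $X\not\subset\Gh$. Apply Proposition~\ref{shorten}(b) in the enlargement of $G$, to the group $H$ and its generating set $X\cup F$. The hypothesis on abelian subgroups holds by (I1). We obtain a non-identity automorphism of $H$ that fixes $F$ pointwise, and so \eqref{gen} contradicts (I3). Hence $H\le\Gh$. Each $A_i$ now meets $\Gh$ non-trivially, so it lies in $\Gh$.
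\end{proof}

\subsection{Cancelling the abelian subgroups}

\begin{lem}\label{cancel}
The groups $G$ and $H$ are isomorphic.
\end{lem}

\begin{proof}
Put $Q_i'=u_i^{-1}Q_iu_i\le A_i$. By Lemma~\ref{second}, there are finitely generated subgroups $D_i\le A_i$, containing $P_i$ and $Q_i'$, so large that each of the groups
\[ \langle H,D_1,\dots,D_k\rangle\qquad\text{and}\qquad\langle G,u_1D_1u_1^{-1},\dots,u_kD_ku_k^{-1}\rangle \]
contains $S$, $X$ and all the $u_i$. These are then the same group, which we call $L$. By Lemma~\ref{finite}(1) and normal forms, $L$ is obtained from $H$ by amalgamating each $D_i$ along $P_i$. Likewise it is obtained from $G$ by amalgamating each $u_iD_iu_i^{-1}$ along $Q_i$.

By (E4), the subgroups $P_i$, $Q_i'$ and $E_i=P_i\cap Q_i'$ are closed under taking roots in the free abelian group $D_i$. So they are direct factors. Since $P_i$ and $Q_i'$ have the same rank, some automorphism $\sigma_i$ of $D_i$ is the identity on $E_i$ and maps $Q_i'$ onto $P_i$. Let $C_i$ be a complement of $Q_i'$ in $D_i$. Then $\sigma_i(C_i)$ is a complement of $P_i$, and
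\[ G\cong L/\ncl{C_1,\dots,C_k},\qquad H\cong L/\ncl{\sigma_1(C_1),\dots,\sigma_k(C_k)}. \]
It remains to find an automorphism of $L$ that agrees with $\sigma_i$ on each $D_i$, up to conjugation.

Let $G$ act on $Y$. The vertices $u_iA_i$ lie in different orbits, and their stabilizers are the groups $G\cap B_i=Q_i$. Since $A_i$ is abelian, every edge at $u_iA_i$ has stabilizer $G\cap u_iP_iu_i^{-1}=u_iE_iu_i^{-1}$. So $G$ is the fundamental group of a graph of groups in which the $Q_i\cong Q_i'$ label distinct vertices, and all edge groups at the $i$th of these correspond to $E_i$. Enlarging these vertex groups from $Q_i'$ to $D_i$ gives a graph of groups for $L$. Each $\sigma_i$ is the identity on the edge groups at its vertex. Together with the identity on the other vertex groups, the $\sigma_i$ therefore define the required automorphism.
\end{proof}

This proves Theorem~\ref{criterion}.

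\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{grushko}, we can write each of the two groups as a free product of freely indecomposable groups. These factors are toral, and they are unique up to order and isomorphism. So it suffices to compare two freely indecomposable toral groups $G$ and $H$.

The word problem tells us whether they are abelian, and abelian ones are compared by their rank. If neither is abelian, search in parallel for a pair of mutually inverse homomorphisms between them and for a contradiction in $\Phi(G,H)$. By Theorem~\ref{criterion} and the completeness theorem, exactly one of the two searches succeeds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adian} S. I. Adian, The unsolvability of certain algorithmic problems in the theory of groups, \emph{Trudy Moskov. Mat. Obshch.} \textbf{6} (1957), 231--298.

\bibitem{Barrett} B. Barrett, Computing JSJ decompositions of hyperbolic groups, \emph{J. Topol.} \textbf{11} (2018), 527--558.

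\bibitem{Bestvina} M. Bestvina, Degenerations of the hyperbolic space, \emph{Duke Math. J.} \textbf{56} (1988), 143--161.

\bibitem{BF} M. Bestvina and M. Feighn, Stable actions of groups on real trees, \emph{Invent. Math.} \textbf{121} (1995), 287--321.

\bibitem{Bowditch} B. H. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} \textbf{22} (2012), 1250016.

\bibitem{BKM} I. Bumagin, O. Kharlampovich and A. Miasnikov, The isomorphism problem for finitely generated fully residually free groups, \emph{J. Pure Appl. Algebra} \textbf{208} (2007), 961--977.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{DahFind} F. Dahmani, Finding relative hyperbolic structures, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 395--404.

\bibitem{DahEq} F. Dahmani, Existential questions in (relatively) hyperbolic groups, \emph{Israel J. Math.} \textbf{173} (2009), 91--124.

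\bibitem{DG} F. Dahmani and D. Groves, The isomorphism problem for toral relatively hyperbolic groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{107} (2008), 211--290.

\bibitem{DGfree} F. Dahmani and D. Groves, Detecting free splittings in relatively hyperbolic groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 6303--6318.

\bibitem{DGu} F. Dahmani and V. Guirardel, The isomorphism problem for all hyperbolic groups, \emph{Geom. Funct. Anal.} \textbf{21} (2011), 223--300.

\bibitem{DGfill} F. Dahmani and V. Guirardel, Recognizing a relatively hyperbolic group by its Dehn fillings, \emph{Duke Math. J.} \textbf{167} (2018), 2189--2241.

\bibitem{DT} F. Dahmani and N. Touikan, Deciding isomorphy using Dehn fillings, the splitting case, \emph{Invent. Math.} \textbf{215} (2019), 81--169.

\bibitem{DW} L. van den Dries and A. J. Wilkie, Gromov's theorem on groups of polynomial growth and elementary logic, \emph{J. Algebra} \textbf{89} (1984), 349--374.

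\bibitem{Farb} B. Farb, Relatively hyperbolic groups, \emph{Geom. Funct. Anal.} \textbf{8} (1998), 810--840.

\bibitem{Groves1} D. Groves, Limit groups for relatively hyperbolic groups, I: The basic tools, \emph{Algebr. Geom. Topol.} \textbf{9} (2009), 1423--1466.

\bibitem{Groves2} D. Groves, Limit groups for relatively hyperbolic groups, II: Makanin--Razborov diagrams, \emph{Geom. Topol.} \textbf{9} (2005), 2319--2358.

\bibitem{GH} D. Groves and M. Hull, Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families, \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 7141--7190.

\bibitem{Guirardel} V. Guirardel, Actions of finitely generated groups on $\R$-trees, \emph{Ann. Inst. Fourier} \textbf{58} (2008), 159--211.

\bibitem{Osin} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} \textbf{179} (2006), no.~843.

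\bibitem{OsinAcyl} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 851--888.

\bibitem{Paulin} F. Paulin, Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels, \emph{Invent. Math.} \textbf{94} (1988), 53--80.

\bibitem{Rabin} M. O. Rabin, Recursive unsolvability of group theoretic problems, \emph{Ann. of Math.} \textbf{67} (1958), 172--194.

\bibitem{RS} E. Rips and Z. Sela, Structure and rigidity in hyperbolic groups I, \emph{Geom. Funct. Anal.} \textbf{4} (1994), 337--371.

\bibitem{Robinson} A. Robinson, \emph{Introduction to Model Theory and to the Metamathematics of Algebra}, North-Holland, 1963.

\bibitem{SelaIso} Z. Sela, The isomorphism problem for hyperbolic groups I, \emph{Ann. of Math.} \textbf{141} (1995), 217--283.

\bibitem{SelaAcyl} Z. Sela, Acylindrical accessibility for groups, \emph{Invent. Math.} \textbf{129} (1997), 527--565.

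\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Touikan} N. Touikan, Detecting geometric splittings in finitely presented groups, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 5635--5704.

\bibitem{Wilton} H. Wilton, Solutions to Bestvina \& Feighn's exercises on limit groups, arXiv:math/0604137.

\end{thebibliography}
\end{document}
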